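# A short proof of soundness and completeness for the temporal proof system of tccp

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Boer, Gabbrielli and Meo gave a compositional temporal proof system for timed concurrent constraint programs (tccp). Their main theorem is that the system is sound and relatively complete. We prove it directly from the transition rules, with one lemma and two short arguments. The proof uses no denotational semantics, adequacy theorem, environments or fixed-point iteration. Some auxiliary formulas in the printed rules make the theorem false as literally stated. We correct them and show why the corrections are needed.

## 1. Introduction

### Previous work

The theorem is due to de Boer, Gabbrielli and Meo [1, Corollaries 4.6 and 4.8]. Theirs is the only proof I know. The later temporal method of Comini, Titolo and Villanueva [3] is sound but not complete.

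The proof in [1] goes through the language three times.

1. It introduces a denotational semantics with environments and least fixed points. It imports from [2] the theorem that this agrees with the operational semantics.
2. It defines a second notion of validity, relative to an environment, and proves soundness rule by rule. Recursion needs an inner induction over fixed-point approximants.
3. It proves completeness by another case analysis, with two inclusions for each construct.

The recent treatment of a sequential recursive language by Gurov and Hähnle [4] also passes through a denotational semantics and interprets assumptions in environments.

### What is new

We go through the language once. A single lemma says that each rule describes the runs of its construct exactly. Both halves of the theorem follow from it.

For soundness, we show that *every assertion in a finished derivation is valid, including the temporary assumptions of the recursion rule*. A shortest counterexample gives this at once, because recursion is guarded. Hypothetical judgments therefore need no semantics, and so the denotational layer can be dropped.

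The proof imports no theorem and never inducts on formulas, so it applies to every extension of the logic. It covers the whole language, including hiding and mutual recursion. As a by-product, we prove that the expressiveness hypothesis of [1] holds in the fixed-point extension suggested there.

### The statement being proved

As printed, the system of [1] is neither sound nor complete. For example, its axiom for tell($c$) has an unsatisfiable formula unless $c=\mathit{true}$. We keep the programs, their semantics, the logic and the seven rules, with two kinds of repair:

- The auxiliary formulas, and substitution for the output predicate, get the meanings that the proofs in [1] attribute to them.
- Rules T1–T3 record that a move is never the last step of a run.

Section 5 gives the counterexamples. All references to [1] concern the arXiv version; I have not compared the journal version.

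### Credit

The descent argument is the method of cyclic proofs [5, 6]. Deriving a strongest specification and then weakening it is the method of Cook and Gorelick [7, 8], also used in [1, 4]. Induction on the number of procedures not yet assumed appears in von Oheimb [9]. The conditions describing hiding come from [1, 2].

## 2. Definitions and theorem

### Programs

Constraints form a complete algebraic lattice with order $\le$, join $\sqcup$, bottom $\mathit{true}$ and top $\mathit{false}\ne\mathit{true}$. Each variable $x$ has a monotone operator $\exists_x$ satisfying

$$\exists_x c\le c,\qquad \exists_x(c\sqcup\exists_x d)=\exists_x c\sqcup\exists_x d. \tag{1}$$

Taking $c=\mathit{true}$ shows that $\exists_x$ is idempotent. As in [1], programs and stores use finite (compact) constraints, and $\exists_x$ preserves finiteness.

Agents are given by

$$A::=\mathrm{tell}(c)\mid \sum_{i=1}^k\mathrm{ask}(c_i)\to A_i\mid \mathrm{now}\ c\ \mathrm{then}\ A_1\ \mathrm{else}\ A_2\mid A_1\parallel A_2\mid\exists x\,A_1\mid P.$$

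The sum is called a *choice*. In [1], each call with its actual parameter has its own declaration, so we treat it as a name $P$ with body $D(P)$. Fix finitely many such declarations, covering all names used. Recursion is *guarded*: every call in a body lies inside a choice. Execution also uses the agents stop and $\exists^\ell x\,A_1$, where $\ell$ is a local store and $\exists x$ means $\exists^{\mathit{true}}x$.

The *components* of an agent are the $A_i$ displayed above. The one component of $P$ is $D(P)$. Give stop, tell and choices *rank* 0, and give any other agent a rank one more than the largest rank of its components. Guardedness makes this well defined.

Write $A\xrightarrow{e/d}A'$ for a *step* with input store $e$ and output store $d$. A step is either a *move* or, when $A$ has no move on input $e$, the *idle step* $A\xrightarrow{e/e}A$. Moves are defined by recursion on rank:

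- stop has none, and $\mathrm{tell}(c)\xrightarrow{e/e\sqcup c}\mathrm{stop}$.
- A choice moves to $A_i$ with label $e/e$ if $c_i\le e$.
- The moves of now $c$ then $A_1$ else $A_2$ on input $e$ are the steps of $A_1$ if $c\le e$, and the steps of $A_2$ otherwise.
- Steps $A_i\xrightarrow{e/d_i}A_i'$ for $i=1,2$, not both idle, give a move $A_1\parallel A_2\xrightarrow{e/d_1\sqcup d_2}A_1'\parallel A_2'$.
- A move $A_1\xrightarrow{\ell\sqcup\exists_x e\,/\,m}A_1'$ gives a move $\exists^\ell x\,A_1\xrightarrow{e\,/\,e\sqcup\exists_x m}\exists^m x\,A_1'$.
- $P$ has the moves of $D(P)$.

By induction on rank, every output is finite and at least as large as its input. Moves are thus exactly the transitions given by R1–R10 of [1].

### Traces and formulas

There are infinitely many predicate variables, two of which are $I$ (input) and $O$ (output). A *trace* $\rho$ of length $|\rho|=n\ge1$ assigns to each predicate $X$ a sequence of constraints $X_1\le\dots\le X_n$. We require that $I_t\le O_t$, that $O_t\le I_{t+1}$ for $t<n$, and that $I_t,O_t$ are finite. (In [1], finiteness is explicit for program executions and tacit for traces.)

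A *run* of $A$ on $\rho$ is a sequence of steps from $A$, labelled $I_1/O_1,\dots,I_n/O_n$, whose last step is idle. Let $B(A)$ be the set of traces on which $A$ has a run. This is the set $R'(A)$ of [1, Definitions 2.4 and 3.5]. Membership depends only on $I$ and $O$.

Terms $u,v$ are built from constraints and constraint variables $p,q,\dots$ using $\sqcup$ and $\exists_x$. Formulas are

$$\varphi::=u\le v\mid X(u)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists p\,\varphi\mid\exists X\varphi\mid\exists x\,\varphi\mid\bigcirc\varphi\mid\varphi\,\mathcal U\,\varphi.$$

Satisfaction $\rho\models_\gamma\varphi$ is relative to an assignment $\gamma$ of the constraint variables. Inequalities, Boolean connectives and $\exists p$ have their usual meanings. The other clauses are:

- $X(u)$ holds if $u\le X_1$.
- $\exists X\varphi$ holds if $\varphi$ holds on a trace of the same length that differs from $\rho$ at most in $X$.
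- $\exists x\,\varphi$ holds if $\varphi$ holds on a trace $\rho'$ of the same length with $\exists_x\rho'=\exists_x\rho$ entrywise.
- $\bigcirc$ deletes the first position, but leaves a trace of length one unchanged.
- $\mathcal U$ (until) and the derived $\Box$ (always) range over nonempty suffixes.

Write $\rho\models\varphi$ if $\rho\models_\gamma\varphi$ for all $\gamma$. A formula is *valid* if all traces satisfy it. The assertion $A$ sat $\varphi$ is *valid* if all traces in $B(A)$ satisfy $\varphi$. The logic may be extended by further constructs.

We let a predicate stand for its current value inside an equation or inequality $\alpha$. Formally, $\alpha(X)$ abbreviates $\exists p\,(\forall q\,(X(q)\leftrightarrow q\le p)\wedge\alpha(p))$. With $Z\ne I,O$, define

$$\begin{aligned}
\mathit{more}&:=\exists Z\,(\neg Z(\mathit{false})\wedge\bigcirc Z(\mathit{false})),\\
\odot\varphi&:=\mathit{more}\wedge\bigcirc\varphi,\\
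\mathit{stut}&:=(O=I),\\
\mathit{par}(X,Y)&:=\Box(O=X\sqcup Y),\\
\mathit{inv}(x)&:=\Box(O=I\sqcup\exists_xO),\\
\mathit{loc}(x)&:=(I=\exists_xI)\wedge\Box\forall p\,\big(O=p\to\bigcirc(I\le p\sqcup\exists_xI)\big),\\
\varphi[X/O]&:=\exists O\,(\Box(O=X)\wedge\varphi).
\end{aligned}$$

The formula *more* says that $|\rho|>1$, so $\odot$ always passes to a proper suffix. The formula $\mathit{loc}(x)$ says that $I_t=O_{t-1}\sqcup\exists_xI_t$ for all $t$, where $O_0=\mathit{true}$. Indeed, the inequality $\ge$ is automatic, and so is the condition under $\Box$ at the last position. Finally, $\varphi[X/O]$ says that replacing the output by $X$ gives a trace satisfying $\varphi$.

### The proof system

For an agent $A$ with components $A_1,\dots,A_k$, define $F_A(\varphi_1,\dots,\varphi_k)$ by the following table. In T2, $\mathit{wait}$ stands for $\mathit{stut}\wedge\bigwedge_j\neg I(c_j)$.

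| Rule | $A$ | $F_A(\varphi_1,\dots,\varphi_k)$ |
|---|---|---|
| T1 | tell($c$) | $(O=I\sqcup c)\wedge\odot\Box\mathit{stut}$ |
| T2 | $\sum_i\mathrm{ask}(c_i)\to A_i$ | $\Box\mathit{wait}\vee\bigvee_i\big(\mathit{wait}\ \mathcal U\ (I(c_i)\wedge\mathit{stut}\wedge\odot\varphi_i)\big)$ |
| T3 | now $c$ then $A_1$ else $A_2$ | $\mathit{more}\wedge\big((I(c)\wedge\varphi_1)\vee(\neg I(c)\wedge\varphi_2)\big)$ |
| T4 | $\exists x\,A_1$ | $\exists x\,(\varphi_1\wedge\mathit{loc}(x))\wedge\mathit{inv}(x)$ |
| T5 | $A_1\parallel A_2$ | $\exists X\exists Y\,(\varphi_1[X/O]\wedge\varphi_2[Y/O]\wedge\mathit{par}(X,Y))$ |
| T6 | $P$ | $\varphi_1$ |

In T5, $X$ and $Y$ are distinct fresh predicates other than $I,O$. Everything below holds for any such choice.

Rules **T1–T6** infer $A$ sat $F_A(\varphi_1,\dots,\varphi_k)$ from the premises $A_i$ sat $\varphi_i$. In T6, the conclusion $P$ sat $\varphi_1$ may be assumed anywhere in the derivation of the premise, and the rule discharges this assumption. Rule **T7** infers $A$ sat $\psi$ from $A$ sat $\varphi$ when $\varphi\to\psi$ is valid. An assertion is *derivable* if it has a derivation with no undischarged assumptions.

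**Theorem.**

1. *(Soundness.) Every derivable assertion is valid.*
2. *(Relative completeness.) Suppose that each name $P$ has a formula $\psi_P$ such that $\rho\models\psi_P$ if and only if $\rho\in B(P)$. Then every valid assertion is derivable.*

In [1], the expressiveness hypothesis of part 2 is assumed for all processes.

## 3. Proof

For the proof, allow a set $S$ of traces as an atomic formula, true on $\rho$ when $\rho\in S$. A formula *defines* $S$ if, under every $\gamma$, it holds on exactly the traces in $S$.

We use one property of the table.

> **(M)** Suppose $\rho\models_\gamma F_A(\varphi_1,\dots,\varphi_k)$. Suppose that, under $\gamma$, each $\varphi_i$ implies $\chi_i$ on all traces of length $|\rho|$; if $A$ is a choice, suppose this instead on all shorter traces. Then $\rho\models_\gamma F_A(\chi_1,\dots,\chi_k)$.

To see this, note that the arguments of $F_A$ occur positively and outside all quantifiers over constraint variables. The other quantifiers preserve length. An argument occurs under a temporal operator only in T2, and there it occurs under $\odot$.

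### 3.1 The rules are exact

**Lemma.** *For every agent $A$, the formula $F_A(B(A_1),\dots,B(A_k))$ defines $B(A)$.*

*Proof.* We describe the runs of $A$ on a trace $\rho$.

**Tell.** A run is one move with $O_1=I_1\sqcup c$, followed by at least one idle step of stop.

**Choice.** If no input entails a guard, a run idles throughout. This is $\Box\mathit{wait}$. Otherwise it idles until the first position $t$ whose input entails a guard. It then moves, with $O_t=I_t$, to some $A_i$ with $c_i\le I_t$. The rest is a run of $A_i$, nonempty because the last step must be idle. This is the $i$th until formula.

**Now.** The first step is a move, so $|\rho|>1$. On such a trace, the runs are those of the branch selected by $I_1$, with the first step counted as a move.

**Call.** $P$ and $D(P)$ have the same moves. They therefore idle on the same inputs, and their runs coincide from the first move on.

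**Parallel.** A step of $A_1\parallel A_2$ is a pair of steps with a common input and joined outputs. It is idle exactly when both are. So a run is a pair of runs with input $I$ and outputs $X,Y$ such that $O_t=X_t\sqcup Y_t$. Since $I_t\le X_t,Y_t\le O_t$, replacing $O$ by $X$ or by $Y$ gives a trace. This is the formula of T5.

**Hiding.** We may apply the transition rule for hiding to idle steps as well as to moves. Indeed, the local store $\ell$ before step $t$ satisfies $\exists_x\ell\le I_t$, because either $\ell=\mathit{true}$ or $\exists_x\ell$ was part of an earlier output. On an idle step the rule therefore gives the correct output,

$$I_t\sqcup\exists_x(\ell\sqcup\exists_xI_t)=I_t.$$

It also replaces $\ell$ by $\ell\sqcup\exists_xI_t$. This changes no later inner input, since $I$ is increasing.

With this convention, the local store is always the previous inner output, and an outer step is idle exactly when the inner one is. So $\rho\in B(\exists x\,A_1)$ if and only if some trace in $B(A_1)$ has input $J$ and output $Q$ satisfying, with $Q_0=\mathit{true}$,

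$$J_t=Q_{t-1}\sqcup\exists_xI_t,\qquad O_t=I_t\sqcup\exists_xQ_t\qquad\text{for all }t. \tag{2}$$

The formula of T4 asks instead for such a trace satisfying, for all $t$,

$$\exists_xJ_t=\exists_xI_t,\qquad \exists_xQ_t=\exists_xO_t, \tag{3}$$

$$J_t=Q_{t-1}\sqcup\exists_xJ_t,\qquad O_t=I_t\sqcup\exists_xO_t. \tag{4}$$

Given (3), conditions (2) and (4) are the same. It remains to derive (3) from (2). We have $\exists_xQ_{t-1}\le O_{t-1}\le I_t$, so $\exists_xQ_{t-1}\le\exists_xI_t$. By (1),

$$\exists_xJ_t=\exists_xQ_{t-1}\sqcup\exists_xI_t=\exists_xI_t.$$

Since $J_t\le Q_t$, this gives $\exists_xI_t\le\exists_xQ_t$. Hence $\exists_xO_t=\exists_xI_t\sqcup\exists_xQ_t=\exists_xQ_t$. ∎

### 3.2 Soundness

Fix $\gamma$ and a derivation with no undischarged assumptions. Suppose that some assertion $A$ sat $\varphi$ occurring in it has a counterexample, meaning a trace $\rho\in B(A)$ with $\rho\not\models_\gamma\varphi$. Choose the occurrence and the trace so that $(|\rho|,\operatorname{rank}A)$ is lexicographically least.

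A counterexample to the conclusion of T7 also refutes its premise, which concerns the same agent. Moving upwards, we may thus suppose that our occurrence is not concluded by T7. If it is an assumption, pass to the identical conclusion of the T6 that discharges it.

Now $\varphi=F_A(\varphi_1,\dots,\varphi_k)$, and each $A_i$ sat $\varphi_i$ occurs in the derivation. By minimality, these premises have no counterexample shorter than $\rho$. Unless $A$ is a choice, they have none of length $|\rho|$ either, since the $A_i$ have smaller rank. The Lemma gives $\rho\models_\gamma F_A(B(A_1),\dots,B(A_k))$, so (M) gives $\rho\models_\gamma\varphi$. This is a contradiction. ∎

### 3.3 Completeness

Close each $\psi_P$ universally over its constraint variables, so that it defines $B(P)$. For agents other than calls, put $\psi_A=F_A(\psi_{A_1},\dots,\psi_{A_k})$. By the Lemma and structural induction, $\psi_A$ defines $B(A)$.

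We claim that, for every set $H$ of names, $A$ sat $\psi_A$ can be derived from the assumptions $P$ sat $\psi_P$ with $P\in H$. Induct first on the number of names outside $H$, and then on the size of $A$.

- If $A$ is not a call, apply its rule to the derivations for its components.
- If $A=P\in H$, use the assumption.
- If $A=P\notin H$, induction derives $D(P)$ sat $\psi_{D(P)}$ from the assumptions for $H\cup\{P\}$. By the Lemma, $\psi_{D(P)}$ and $\psi_P$ define the same set, so T7 gives $D(P)$ sat $\psi_P$. Now apply T6.

Take $H=\varnothing$. If $A$ sat $\varphi$ is valid, then $\psi_A\to\varphi$ is valid, and T7 derives $A$ sat $\varphi$. ∎

These derivations never nest two uses of T6 for the same name. They therefore also respect the version of T6 in [1] that removes the declaration of $P$ inside its premise.

## 4. Two supplements

Neither is needed for the Theorem.

A footnote in [1] proposes adding a least-fixed-point operator $\mu$ over sets of traces in order to describe recursion. This does suffice.

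**Corollary.** *In the logic extended by $\mu$, the expressiveness hypothesis holds. Hence an assertion is derivable if and only if it is valid.*

*Proof.* Take a set variable $Z_P$ for each name. Build $\Psi_P$ in the same way as $\psi_{D(P)}$, using these variables at calls. By the Lemma, the sets $B(P)$ solve the monotone system $Z_P=\Psi_P$.

By guardedness and (M), the truth of $\Psi_P$ on $\rho$ depends only on which shorter traces belong to the sets assigned to the variables. By induction on length, the solution is unique, and hence least. Bekić's theorem [10] states that the least solution of a finite monotone system over a complete lattice is obtained by eliminating the unknowns one at a time with $\mu$. This gives a formula for each $B(P)$. ∎

**Infinite traces.** In [1], a finite trace is said informally to represent the infinite trace that repeats its last position. One may take this as the definition, using eventually constant traces and eventually idle runs. Then *more* is valid and can be deleted, so T2 and T3 are exactly as printed.

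The Theorem holds under this reading too. The correspondences in the Lemma work step by step, and the component traces they produce are again eventually constant. Completeness is unchanged. For soundness, minimise the number of moves in a run on $\rho$ in place of $|\rho|$. The component runs supplied by the Lemma have no more moves than the given run, and strictly fewer in the case of a choice.

## 5. Why the printed rules need repair

Use Herbrand equality constraints, and put $a=(x{=}y)$, $b=(y{=}z)$ and $e=(x{=}z)$. Then

$$e\le a\sqcup b,\qquad \exists_xa=\exists_xe=\mathit{true},\qquad \exists_x(a\sqcup b)=b.$$

Only $\mathit{true}$ lies below both $e$ and $a$, or below both $e$ and $b$.

**Tell.** The printed T1 contains $\forall p\,(O(p)\to\exists q\,(I(q)\wedge q\sqcup c=p))$. Taking $p=\mathit{true}$ forces $c=\mathit{true}$, so the axiom is unsound. The proofs in [1] use the condition $O_1=I_1\sqcup c$, as we do.

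**The formulas par, loc and inv.** The printed *par* requires every $p\le O$ to equal $q_1\sqcup q_2$ for some $q_1\le X$ and $q_2\le Y$. For $X=a$, $Y=b$ and $O=a\sqcup b$, this fails at $p=e$.

The printed *loc* and *inv* require every $p\ne\exists_xp$ below the new store to equal $\exists_xp\sqcup r$ for some $r$ below the old store. When the store grows from $a$ to $a\sqcup b$, this fails at $p=e$. Yet the intended condition $a\sqcup b=a\sqcup\exists_x(a\sqcup b)$ holds.

Our three formulas state the conditions used in the proof of [1, Theorem 4.5].

**Substitution.** The formula $\neg\exists x\,\exists p\,(I(p)\wedge\neg O(p))$ is valid, since every trace has $I_1\le O_1$. Replace $O$ by $X$ textually. The result fails whenever $X_1\le I_1=a$: change $X$ to $\exists_xX$ and take $p=a$. With textual substitution, T5 would therefore derive a false assertion about $\mathrm{tell}(\mathit{true})\parallel\mathrm{tell}(\mathit{true})$. Our $\varphi[X/O]$, the usual substitution of cylindric algebra, has the property that [1] uses.

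**The last step.** The assertion $\mathrm{tell}(\mathit{true})$ sat *more* is valid. But a trace of length one with $I_1=O_1=\mathit{true}$ satisfies the printed T1 for this agent, and hence all its consequences. So the assertion is not derivable.

The same trace lies in $B(W)$ for $W=\mathrm{ask}(a)\to\mathrm{tell}(\mathit{true})$. Given valid premises, it therefore satisfies the printed conclusions of T2 for $\mathrm{ask}(\mathit{true})\to W$ and of T3 for now $\mathit{true}$ then $W$ else $W$. Both agents satisfy *more*. This is why *more* appears in T1–T3.
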